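\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coh}{coh}

\title{Mirror symmetry for punctured spheres via free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abouzaid, Auroux, Efimov, Katzarkov
and Orlov which identifies the derived wrapped Fukaya category of an
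$n$-punctured sphere with a category of singularities. Both categories are
generated by the free product of two dg categories of type $A_{n-1}$, one for
each hemisphere. The K\"unneth formula then takes the place of the
classification of $A_\infty$-structures.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $C$ be a sphere with $n\ge3$ punctures. Its mirror is a toric threefold
$X(n)$ with a superpotential $W$; for $n=3$ this is $(\C^3,xyz)$. Abouzaid,
Auroux, Efimov, Katzarkov and Orlov \cite{AAEKO} proved homological mirror
symmetry for this pair. They find generators with the same cohomology algebra
on the two sides. They then classify the graded $A_\infty$-structures on that
algebra by computing its Hochschild cohomology, and locate each side in the
classification by evaluating a product $m_n$.

Several other approaches have appeared since. Bocklandt \cite{Bo} extended the
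classification method to noncommutative mirrors of punctured surfaces. Lee
\cite{Le} glued wrapped Fukaya categories from those of pairs of pants, and
Pascaleff and Sibilla \cite{PS} did the same for topological Fukaya categories.
Pascaleff \cite{Pa} recently gave a gluing proof based on the localization
theory of Ganatra, Pardon and Shende \cite{GPS}. Cho, Hong and Lau \cite{CHL}
glued locally defined mirror functors. Lekili and Polishchuk \cite{LeP} obtained
a simpler proof with a nodal chain of curves as the mirror, by localizing an
equivalence for the partially wrapped categories of Haiden, Katzarkov and
Kontsevich \cite{HKK}; see also Rho \cite{Rh}. Passing from such a chain to
$X(n)$ is a further step.

\subsection{Main results}
We give a direct proof of the main theorem of \cite{AAEKO}, in its enhanced
form. Since the category of singularities is $2$-periodic, the wrapped Fukaya
category $\W(C)$ is taken with its $\Z/2$-grading. No idempotent completion is
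made on either side.

\begin{theo}\label{th:main}
For every $n\ge3$, the $A_\infty$-category $\Tw\W(C)$ of twisted complexes is
quasi-equivalent to the dg category $MF(X(n),W)$ of matrix factorizations.
In particular $D\W(C)\simeq D_{sg}(W^{-1}(0))$ as triangulated categories.
\end{theo}

The idea is as follows. Put the punctures on the equator, which they cut into
$n$ arcs. Each hemisphere exhibits the zero object as an iterated extension of
these arcs, in two opposite orders. On the mirror, the same happens when a line
bundle on $W^{-1}(0)$ is filtered by the components of that fiber. An iterated
extension is just a chain of morphisms, subject to no relations. It therefore
lifts, with no obstruction, to a dg functor from a universal category $B$. The
two extensions give a functor from the free product of two copies of $B$. By
the K\"unneth formula, the cohomology of this free product has a basis of
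alternating words. The cohomology algebras on both sides have the same basis,
so both functors are quasi-isomorphisms.

Thus we need no Hochschild cohomology, no auxiliary $\Z$-gradings, no product
beyond $m_3$, and no gluing, localization or generation theorem for Fukaya
categories. Apart from textbook algebra and toric geometry, we quote only the
basic description of Floer theory on a surface (Section~\ref{ss:floer}) and the
comparison of matrix factorizations with $D_{sg}$ (Section~\ref{s:B}).

\begin{remark}
The generators on both sides are those of \cite{AAEKO}. So, in substance, are
the computations of their cohomology, the filtration in Lemma~\ref{l:Bpoly},
and the argument for Lemma~\ref{l:Bgen}; all of these are proved again below.
Viewing iterated extensions as polygons, and gluing their universal categories,
is due to Dyckerhoff and Kapranov \cite{DK}. Our free product is an elementary
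form of their construction for a sphere made of two $n$-gons. Related
computations appear in \cite{HKK} and, for Chekanov--Eliashberg algebras, in
\cite{Ba}. Lemma~\ref{l:cone} is an instance of the familiar relation between
surgery and cones, and Lemma~\ref{l:Agen} also follows from the general
theorems of \cite{CDGG,GPS}. The contribution of this paper is
Proposition~\ref{p:unique}, which recognizes the free product from
cohomological data and exact triangles alone, and the resulting proof of
Theorem~\ref{th:main}.
\end{remark}

Sections~\ref{s:alg} and~\ref{s:unique} contain the algebra.
Section~\ref{s:A} checks the hypotheses of Proposition~\ref{p:unique} for
$\W(C)$. Section~\ref{s:LG} describes the mirror, and Section~\ref{s:B} checks
the same hypotheses there and concludes the proof.

\section{Exact polygons and free products}\label{s:alg}

Our dg and $A_\infty$-categories are $\C$-linear and $\Z/2$-graded, so that
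$[2]$ is the identity. We write $\Hom^*=\Hom^0\oplus\Hom^1$ for the cohomology
of a morphism complex. \emph{Generation} allows shifts and cones, but not direct
summands. Every $A_\infty$-category is quasi-equivalent to a dg category, and a
pretriangulated category generated by a full subcategory $\cE$ is
quasi-equivalent to $\Tw\cE$ \cite[Sections 2--3]{Se}.

\begin{defi}
A sequence $(E_1,\dots,E_n)$ of objects of a triangulated category is an
\emph{exact polygon} if there are exact triangles
\begin{equation}\label{eq:polygon}
F_k\to F_{k-1}\to E_k\to F_k[1]\qquad(1\le k\le n),
\qquad\text{with } F_0\cong F_n\cong0.
\end{equation}
\end{defi}

Here is the universal example. Let $Q$ be the linear category, with zero
differential, freely generated by even arrows $P_{n-1}\to\dots\to P_2\to P_1$.
In $\Tw Q$ put $P_0=P_n=0$ and
\[
S_k=\Cone(P_k\to P_{k-1}),\qquad 1\le k\le n.
\]
Thus $S_1=P_1[1]$ and $S_n=P_{n-1}$. Let $B\subset\Tw Q$ be the full dg
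subcategory on the $S_k$, which we index by $k\in\Z/n$.

\begin{lemma}\label{l:B}
The cohomology of $B$ has a basis consisting of the identities and one class
$s_k\in\Hom^1(S_k,S_{k+1})$ for each $k\in\Z/n$. The cone of
$s_k\colon S_k\to S_{k+1}[1]$ is an iterated extension of the $S_j$ with
$j\ne k,k+1$.
\end{lemma}

\begin{proof}
For $1\le i,j<n$, the space $\Hom^*(P_i,P_j)$ is $\C$ if $i\ge j$ and zero
otherwise. So for $k\ge2$, the space $\Hom^*(P_i,S_k)$ is an even line if
$i=k-1$ and zero otherwise. Hence $\Hom^*(S_j,S_k)$ is an even line for $j=k$,
an odd line for $j=k-1$, and zero otherwise. The functor $\Hom^*(-,P_1)$ inverts
all arrows of $Q$. Hence $\Hom^*(S_j,S_1)$ is zero for $1<j<n$; it is an even
line for $j=1$ and an odd line for $j=n$.

For $k<n$, this computation identifies $s_k$ with the composite
$S_k\to P_k[1]\to S_{k+1}[1]$. By the octahedral axiom its cone is an extension
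of the cones of the two factors, which are $P_{k-1}[1]$ and $P_{k+1}$. These are
iterated extensions of $S_1,\dots,S_{k-1}$ and of $S_{k+2},\dots,S_n$
respectively. Finally, $s_n$ is the composite of all arrows of $Q$, whose cones
are $S_{n-1},\dots,S_2$.
\end{proof}

Regard a dg category with object set $\Z/n$ as a dg algebra containing the ring
$R=\C^n$ spanned by the identities. The \emph{free product} $D*D'$ of two such
categories is generated by $D$ and $D'$, with their copies of $R$ identified and
no further relations. Two dg functors from $D$ and $D'$ which agree on objects
extend uniquely to $D*D'$.

\begin{lemma}\label{l:free}
Suppose that $H^*D$ and $H^*D'$ are given bases containing the identities.
Then $H^*(D*D')$ has a basis consisting of the identities and the composable
words in the other basis elements whose letters come alternately from $H^*D$
and $H^*D'$.
\end{lemma}

\begin{proof}
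Since we work over a field, there is a splitting $D=R\oplus V$ of complexes of
$R$-bimodules such that $H^*V$ is spanned by the basis elements other than the
identities. Choose $D'=R\oplus V'$ similarly. Multiplication gives a chain map
\[
R\oplus V\oplus V'\oplus(V\otimes_RV')\oplus(V'\otimes_RV)
\oplus(V\otimes_RV'\otimes_RV)\oplus\cdots\longrightarrow D*D',
\]
where the sum runs over all alternating tensor products. This map is bijective,
by the usual normal form in a free product. Indeed, the defining relations
shorten a word by multiplying two adjacent letters from the same factor. They
overlap only on three letters from one factor, where associativity resolves the
ambiguity, so the diamond lemma \cite{Be} applies. Now use the K\"unneth formula
over the semisimple ring $R$.
\end{proof}

\section{A uniqueness result}\label{s:unique}

Let $\cT$ be a pretriangulated dg or $A_\infty$-category, and let $n\ge3$.

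\begin{defi}\label{d:equator}
A family $(E_i)_{i\in\Z/n}$ of objects of $\cT$ is an \emph{equator} if:
\begin{enumerate}
\item there are classes $u_i\in\Hom^1(E_i,E_{i+1})$ and
$v_i\in\Hom^1(E_{i+1},E_i)$ such that the identities and the alternating words
\[
u_i,\ v_iu_i,\ u_iv_iu_i,\ \dots,\qquad v_i,\ u_iv_i,\ v_iu_iv_i,\ \dots
\]
form a basis of $\bigoplus_{i,j}\Hom^*(E_i,E_j)$;
\item both $(E_1,\dots,E_n)$ and $(E_n,\dots,E_1)$ are exact polygons in
$H^0\cT$.
\end{enumerate}
\end{defi}

Let $B'$ be a second copy of $B$, in which $S_k$ is given the label $n+1-k$.

\begin{prop}\label{p:unique}
The full subcategory $\cE\subset\cT$ on an equator is quasi-isomorphic to
$B*B'$. Consequently, any two pretriangulated categories generated by equators
with $n$ objects are quasi-equivalent.
\end{prop}

We may assume that $\cT$ is a dg category. Condition (1) gives
\begin{equation}\label{eq:parity}
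\Hom^0(E_i,E_j)=0\qquad\text{for }i\ne j.
\end{equation}
In particular $u_iu_{i-1}=0$. So the algebra $\Hom^0(E_i,E_i)$ acts on
$\Hom^1(E_i,E_{i+1})=u_i\,\C[v_iu_i]$ through its quotient $\C[v_iu_i]$, and the
only generators of this module are the nonzero scalar multiples of $u_i$.

\begin{lemma}\label{l:lift}
There are dg functors $B\leftarrow\widetilde B\to\cE$, each the identity on the
object set $\Z/n$, such that the first is a quasi-isomorphism and the induced
functor $H^*B\to H^*\cE$ sends each $s_k$ to a nonzero multiple of $u_k$.
\end{lemma}

\begin{proof}
Choose cocycles representing the maps $F_{n-1}\to\dots\to F_1$ in
\eqref{eq:polygon}. As $Q$ is free, they define a dg functor $Q\to\cT$, and hence
$\Phi\colon\Tw Q\to\Tw\cT$. By uniqueness of cones, there are closed even
morphisms $\varphi_k\colon\Phi S_k\to E_k$ which are invertible in cohomology.

To replace $\Phi S_k$ by $E_k$ we use the standard path construction
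(cf.\ \cite{Dr}). A morphism $i\to j$ of $\widetilde B$ is a triple $(x,y,h)$,
where $x\colon S_i\to S_j$ and $y\colon E_i\to E_j$ are cochains of the same
parity and $h\colon\Phi S_i\to E_j$ has the opposite parity. The formulas
\begin{align*}
d(x,y,h)&=(dx,\ dy,\ y\varphi_i-\varphi_j\Phi(x)-dh),\\
(x',y',h')(x,y,h)&=(x'x,\ y'y,\ h'\Phi(x)+(-1)^{|y'|}y'h)
\end{align*}
make $\widetilde B$ a dg category, with projections to $B$ and $\cE$. The
projection to $B$ is surjective. Its kernel is acyclic, being the shifted cone
of the quasi-isomorphism $y\mapsto y\varphi_i$. The formula for $d$ shows that
$s_k$ is sent to the class $u_k'=\varphi_{k+1}\Phi(s_k)\varphi_k^{-1}$.

By Lemma~\ref{l:B}, the cone $N$ of $u_k'\colon E_k\to E_{k+1}[1]$ is an iterated
extension of objects $E_j$ with $j\ne k$. So the last term of the exact sequence
\[
\Hom^0(E_k,E_k)\xrightarrow{\ u_k'\ }\Hom^1(E_k,E_{k+1})
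\longrightarrow\Hom^0(E_k,N)
\]
vanishes by \eqref{eq:parity}. Thus $u_k'$ generates $\Hom^1(E_k,E_{k+1})$, and
is a nonzero multiple of $u_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:unique}]
Apply Lemma~\ref{l:lift} to the given equator and to its reverse, in which the
$u$'s and $v$'s exchange roles. We obtain dg functors
\[
B*B'\longleftarrow\widetilde B*\widetilde B'\longrightarrow\cE.
\]
By Lemmas~\ref{l:B} and~\ref{l:free}, the cohomology of either free product has
a basis consisting of the identities and the words whose letters alternately
raise and lower the index by one. The left functor matches these two bases. The
right functor sends this basis, up to nonzero scalars, to the basis in
Definition~\ref{d:equator}(1). So both are quasi-isomorphisms.
\end{proof}

\section{The wrapped Fukaya category of $C$}\label{s:A}

Draw an embedded oriented circle through the punctures $p_1,\dots,p_n=p_0$, and
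let $L_i$ be its arc from $p_{i-1}$ to $p_i$. We call the hemisphere on the left
of the circle the front, and the other the back.

\begin{theo}\label{th:A}
The arcs $L_1,\dots,L_n$ form an equator in $\Tw\W(C)$ and generate it.
\end{theo}

\subsection{Floer theory on $C$}\label{ss:floer}
The Liouville form is $r\,d\theta$ on each end of $C$, with
$\theta\in\mathbb R/2\pi\Z$. The objects of $\W(C)$ are oriented, properly
embedded exact curves, radial at infinity and equipped with spin structures.
Each is the direct sum of its components, which are arcs or circles. Let
$\phi^t$ be the flow of a Hamiltonian which on the ends is an increasing,
strictly convex function $h(r)$, quadratic at infinity. We use the following
standard description; see \cite{Ab}, \cite{Au}, \cite[Section 4.1]{AS} and
\cite[Sections 12--13]{Se}.

\begin{itemize}
\item[(W1)] The complex $CW(K,K')$ has basis $\phi^1K\cap K'$, with parity given
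by the intersection sign. Reversing an orientation is the shift $[1]$. The
product $m_k$ for objects $K_0,\dots,K_k$ is a signed count of immersed polygons
with convex corners, whose sides lie counterclockwise on
$\phi^kK_0,\phi^{k-1}K_1,\dots,K_k$. The output corner is identified with a
generator by rescaling.
\item[(W2)] The category is independent of the Hamiltonian up to
quasi-equivalence. Properly isotopic arcs are isomorphic objects, and an arc
which cuts off a half-plane is zero. We call all other arcs \emph{essential}.
\item[(W3)] If $K$ is a circle, the composition pairing of $\Hom^*(K',K)$ and
$\Hom^*(K,K')$ into $\Hom^1(K,K)\cong\C$ is nondegenerate.
\end{itemize}

Given finitely many curves, we take the ends so far out that the curves meet
them in disjoint rays. We take the Hamiltonian to be very $C^2$-small on the
remaining compact part, and Morse with a single minimum $e_K$ on each curve $K$,
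away from all crossings. This minimum represents the unit. The generators in the
ends are the \emph{chords}: paths from one ray to another in the direction of
increasing $\theta$, possibly winding several times. A chord is odd exactly when
one of the two rays is oriented inward and the other outward.

In the coordinates $(\rho,\theta)$, where $\rho=h'(r)$, the image of a ray under
$\phi^t$ is a straight line of slope $t$. So a chord of length $\ell$ lies at
$\rho=\ell$ as an input, and at $\rho=\ell/k$ as an output of $m_k$. We count
polygons in the universal cover, using two observations.

\begin{itemize}
\item[(a)] \emph{Among disjoint essential arcs, there is at most one generator
from a given lift to a given lift; in particular $m_1=0$.} The two ends of a
lift lie in different components of the preimage of the ends of $C$. So the
only generator from a lift to itself is the unit. Moreover, chords starting at
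its two ends leave it on opposite sides, while any other lift lies on one side.
\item[(b)] \emph{The outermost point of a polygon in any end is an input
corner.} The maximum of $\rho$ is attained at a corner, and at such a corner the
slope of the counterclockwise boundary decreases. At the output corner the slope
increases from $0$ to $k$.
\end{itemize}

\subsection{Morphisms and cones}

\begin{lemma}\label{l:Ahom}
The $L_i$ satisfy Definition~\ref{d:equator}(1).
\end{lemma}

\begin{proof}
At $p_i$ there is an odd chord $u_i$ from $L_i$ to $L_{i+1}$ across the front,
and an odd chord $v_i$ from $L_{i+1}$ to $L_i$ across the back. We may assume
that their lengths differ. The chords at $p_i$ are exactly the alternating
concatenations of these two letters.

Consider a chord of length $\alpha$, followed by the letter which starts where
it ends, of length $\beta\neq\alpha$. The three lifts involved in their product
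are given in the lifted end by the lines
\[
\theta=2\rho,\qquad\theta=\rho+\alpha,\qquad\theta=\alpha+\beta,
\]
and by (a) they meet nowhere else. They bound exactly one triangle, and its
sides are in counterclockwise order because the slopes decrease. So the product
is the concatenated chord, up to sign. The lemma follows by induction on the
number of letters.
\end{proof}

The next lemma gives both the exact polygons and generation.

\begin{lemma}\label{l:cone}
Let $K_0,K_1$ be disjoint essential arcs, and suppose that one of the following
holds (Figure~\ref{fig}).
\begin{itemize}
\item[(i)] $K_2$ is a third essential arc, and the three arcs bound an embedded
triangle $\Delta\subset C$ with vertices at punctures.
\item[(ii)] $K_2$ is an exact circle crossing each of $K_0,K_1$ once, so that
all three curves are cut in half. The six halves bound two embedded triangles
$\Delta,\Delta'\subset C$ on opposite sides of $K_2$, each with one vertex at a
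puncture.
\end{itemize}
Suppose that $K_0,K_1,K_2$ are ordered and oriented counterclockwise around
$\Delta$. Then there is an exact triangle $K_1\to K_2[1]\to K_0\to K_1[1]$.
\end{lemma}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95,font=\small]
\draw (-5,-1)--(-2.4,-1)--(-3.7,1.2)--cycle;
\foreach \p in {(-5,-1),(-2.4,-1),(-3.7,1.2)} \draw[fill=white] \p circle (2pt);
\node at (-3.7,-0.25) {$\Delta$};
\node at (-2.65,0.2) {$K_0$};
\node at (-4.75,0.2) {$K_1$};
\node at (-3.7,-1.3) {$K_2$};
\node at (-3.7,1.5) {$a$};
\node at (-5.25,-1.1) {$b$};
\node at (-2.15,-1.1) {$c$};
\draw (-0.8,0)--(4.8,0) node[right] {$K_2$};
\draw (-0.5,-0.6)--(1,1.2)--(3,-1.2)--(4.5,0.6);
\foreach \p in {(1,1.2),(3,-1.2)} \draw[fill=white] \p circle (2pt);
\node at (1,0.4) {$\Delta$};
\node at (3,-0.4) {$\Delta'$};
\node at (1.85,0.7) {$K_0$};
\node at (0.15,0.7) {$K_1$};
\node at (3.9,-0.75) {$K_1$};
\node at (1,1.5) {$a$};
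\node at (3,-1.5) {$a'$};
\node at (0.1,-0.25) {$b$};
\node at (1.9,-0.25) {$c$};
\node at (3.9,0.25) {$b$};
\end{tikzpicture}
\caption{Cases (i) and (ii), drawn in the universal cover. Hollow vertices are
punctures.}\label{fig}
\end{figure}

\begin{proof}
The corners of $\Delta$ give generators $a\in CW(K_0,K_1)$, $b\in CW(K_1,K_2)$
and $c\in CW(K_2,K_0)$. In case (ii) the corners of $\Delta'$ are $b$, $c$ and a
second chord $a'\in CW(K_0,K_1)$. All of these are odd. They are closed, either
by (a) or because they span their complexes. After an isotopy, the chords among
them have a very small length $\epsilon$. By (b), polygons with these inputs do
not go beyond $\rho=\epsilon$. In that region the flow moves the curves only
slightly, closing each vertex at a puncture into a convex corner.

\emph{Step 1: there is $f\in CW(K_0,K_1)$, equal to $a$ in case (i) and to
$a\pm a'$ in case (ii), with $m_2(b,f)=m_2(f,c)=m_2(c,b)=0$.}

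In case (i), the three vertices of a lift of $\Delta$ are distinct, since its
sides are essential. Its sides over $K_0$ and $K_2$ thus share only one vertex,
where the chord runs from $K_2$ to $K_0$. So $m_2(b,a)$ has no possible output.
The other two products vanish by symmetry.

In case (ii), $m_2(b,a)$ and $m_2(b,a')$ count the single triangles $\Delta$ and
$\Delta'$. Each is therefore the unique generator of $CW(K_0,K_2)$ up to sign,
and we choose $f$ so that $m_2(b,f)=0$. By associativity, $m_2(f,c)$ pairs to
zero with $b$. It lies in the one-dimensional complex $CW(K_2,K_1)$, so it
vanishes by (W3). Finally $m_2(c,b)=0$ by (b), since an output would be a chord
and neither input is one.

\emph{Step 2: each of $m_3(c,b,f)$, $m_3(f,c,b)$, $m_3(b,f,c)$ is the unit up to
sign.}

No generator other than the unit can occur as an output. In case (i), the inputs
lead around a lift of $\Delta$ back to the initial side, so (a) applies. In case
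(ii), the arcs $K_0,K_1$ join different punctures, because $K_2$ separates the
sphere. Their self-chords have length at least $2\pi>3\epsilon$ and are excluded
by (b). The second generator of $CW(K_2,K_2)$ is excluded by parity.

Now consider a quadrilateral with output $e_K$ whose inputs are the corners of
$T$, where $T$ is $\Delta$ or $\Delta'$. Its lifted boundary follows the three
curves bounding a lift of $T$, and passes from $K$ to $\phi^3K$ at a lift of
$e_K$. It turns left there, since $e_K$ is a minimum. It turns left at both
adjacent corners exactly when this lift of $e_K$ lies between them. So there is
one such quadrilateral if $e_K\in\partial T$, namely a small perturbation of
$T$, and none otherwise. In case (i) each unit lies on $\partial\Delta$. In case
(ii) each unit lies on exactly one of $\partial\Delta$ and $\partial\Delta'$.

\emph{Step 3: conclusion} (cf.\ \cite[Lemma 3.7]{Se}).

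The twisted complex $Z=(K_0\oplus K_1,f)$ fits into an exact triangle
$K_1\to Z\to K_0\to K_1[1]$. By Step 1, $b$ and $c$ define closed odd morphisms
$Z\to K_2$ and $K_2\to Z$. Their composite on $K_2$ is $\pm m_3(b,f,c)$. Their
composite on $Z$ is triangular, since $m_2(c,b)=0$, with diagonal entries
$\pm m_3(c,b,f)$ and $\pm m_3(f,c,b)$. By Step 2 both composites are invertible
in cohomology. Hence $Z\cong K_2[1]$.
\end{proof}

\begin{lemma}\label{l:Apoly}
The $L_i$ satisfy Definition~\ref{d:equator}(2).
\end{lemma}

\begin{proof}
For $1\le k<n$, let $F_k$ be the side or diagonal of the front hemisphere
running from $p_k$ to $p_n$. Then $F_1=L_1[1]$ and $F_{n-1}=L_n$, which gives
\eqref{eq:polygon} for $k=1$ and $k=n$. For the other $k$, apply
Lemma~\ref{l:cone}(i) to $L_k$, $F_k$ and $F_{k-1}[1]$. In the same way, the
back hemisphere shows that $(L_n[1],\dots,L_1[1])$ is an exact polygon. Hence so
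is its shift.
\end{proof}

\subsection{Generation}
The following lemma completes the proof of Theorem~\ref{th:A}.

\begin{lemma}\label{l:Agen}
The $L_i$ generate $\Tw\W(C)$.
\end{lemma}

\begin{proof}
By Stokes's theorem, an exact circle has a puncture on each side. Choose two
points on the circle. On one side, join them to a puncture so as to enclose an
empty triangle with one half of the circle. On the other side, do the same with
the other half. By Lemma~\ref{l:cone}(ii), the circle is generated by two arcs.

It remains to treat an essential arc $K$, in general position with respect to
the $L_i$. We use induction on its number of crossings with $\bigcup L_i$. If
there are none, $K$ is isotopic to a side or a diagonal of a hemisphere. A
diagonal is generated by the sides, as in the proof of Lemma~\ref{l:Apoly}.

Otherwise, let $\sigma$ be the segment of some $L_i$ from a puncture to its
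first crossing with $K$. Take a thin neighborhood of $\sigma$, together with a
thin collar of $K$ on the side of $\sigma$. This is an embedded triangle with
sides $K,K',K''$, and $K'\cup K''$ has one crossing fewer than $K$. If one of
$K',K''$ is inessential, the other is isotopic to $K$. If both are essential,
they generate $K$ by Lemma~\ref{l:cone}(i).
\end{proof}

\section{The Landau--Ginzburg mirror $(X(n),W)$}\label{s:LG}

Define $w_1,\dots,w_n\in\Z^3$ by $w_{2k+1}=(k,0,1)$ and $w_{2k+2}=(k,1,1)$. Let
$X=X(n)$ be the toric variety with maximal cones
$\langle w_s,w_{s+1},w_{s+2}\rangle$, $1\le s\le n-2$, and let $W$ be the
character $(0,0,1)$. This is the model of \cite[Section 5]{AAEKO}, with the rays
renumbered. Each maximal cone gives a chart $\C^3$ on which $W$ is the product
of the coordinates.

The fan is the cone over a zigzag triangulation of a polygon, with all the $w_s$
on its boundary. Write $G_s$ for the toric divisor of $w_s$. Write
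$H_1,\dots,H_n$ for the same divisors, listed in cyclic order around the
boundary. Then $X_0=W^{-1}(0)$ is the reduced divisor $H_1+\dots+H_n$.

Two of these divisors meet exactly when their vertices span an edge. A boundary
edge gives a curve $\Gamma_i=H_i\cap H_{i+1}\cong\mathbb A^1$, which is a
coordinate axis in one chart. The interior edges give the curves
$G_{s+1}\cap G_{s+2}\cong\PP^1$, $1\le s\le n-3$. The relation
$w_s+w_{s+3}=w_{s+1}+w_{s+2}$ yields their intersection numbers
\cite[Section 5.1]{Fu}:
\begin{equation}\label{eq:degree}
\Big(\sum_t a_tG_t\Big)\cdot(G_{s+1}\cap G_{s+2})=a_s-a_{s+1}-a_{s+2}+a_{s+3}.
\end{equation}

\begin{lemma}\label{l:M}
There is a toric divisor $M$ such that $\cO(M-H_1-\dots-H_{k-1})$ is trivial on
$H_k$ for each $1\le k\le n$. The same statement holds for the reverse order.
\end{lemma}

\begin{proof}
A toric divisor with degree zero on all compact toric curves in $H_k$ is trivial
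on $H_k$. To see this, subtract the divisor of a character so that its
coefficients vanish on one triangle at the vertex of $H_k$. By
\eqref{eq:degree} they then vanish on each successive triangle at that vertex,
so the remaining divisor is disjoint from $H_k$.

It therefore suffices to arrange that, for every compact curve
$\Gamma=H_i\cap H_j$ with $i<j$,
\[
M\cdot\Gamma=(H_1+\dots+H_{i-1})\cdot\Gamma=(H_1+\dots+H_{j-1})\cdot\Gamma.
\]
The second equality always holds. Indeed $H_i\cdot\Gamma=-1$, and the two
divisors of degree $+1$ on $\Gamma$ lie on opposite sides of the edge, so
exactly one of them has index between $i$ and $j$. The first equality can be
solved for $M=\sum a_tG_t$ by choosing $a_4,a_5,\dots$ in turn in
\eqref{eq:degree}. The argument applies to either direction around the boundary.
\end{proof}

\section{The category of D-branes of type B}\label{s:B}

The objects of $MF(X,W)$ are pairs of vector bundles $T_1\rightleftarrows T_0$,
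with both composites equal to $W$. Its morphisms are the \v Cech complexes of
the $\Z/2$-graded complexes of sheaves $\mathcal Hom(T,T')$, for a finite affine
cover. Since $X$ is smooth and $W$ is flat, this dg category is pretriangulated,
and $T\mapsto\operatorname{coker}(T_1\to T_0)$ induces an exact equivalence
\[
H^0MF(X,W)\simeq D_{sg}(X_0)=D^b(\coh X_0)/\operatorname{Perf}(X_0);
\]
see \cite{Or} and \cite[Section 2]{LiP}. As a $2$-periodic dg category, this
enhancement agrees with the one given by the dg quotient
\cite[Section 2]{BRTV}.

Let $E_i$ be the factorization $\cO(-H_i)\rightleftarrows\cO$ whose maps are the
inclusion and multiplication by $W$. Its cokernel is $\cO_{H_i}$.

\begin{theo}\label{th:B}
The objects $E_1,\dots,E_n$ form an equator in $MF(X,W)$ and generate it.
\end{theo}

This is the content of the next three lemmas.

\begin{lemma}\label{l:Bhom}
The $E_i$ satisfy Definition~\ref{d:equator}(1).
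\end{lemma}

\begin{proof}
The projection $E_j\to\cO_{H_j}$ has contractible kernel. So
$\mathcal Hom(E_i,E_j)$ is quasi-isomorphic to the periodic complex
\[
\cO_{H_j}\xrightarrow{\ z_i\ }\cO_{H_j}(H_i)\xrightarrow{\ W/z_i\ }\cO_{H_j},
\]
where $z_i$ is the canonical section of $\cO(H_i)$ and the middle term is odd.
One of the two maps is zero and the other is injective.

For $i\ne j$, the cohomology sheaf is $\cO_{H_i\cap H_j}(H_i)$, in odd degree.
On a compact curve this is $\cO_{\PP^1}(-1)$ by \eqref{eq:degree}, which has no
cohomology. For $j=i\pm1$ it is a trivial line bundle on an affine line.

For $i=j$, the cohomology sheaf is the structure sheaf of the toric boundary of
$H_i$, in even degree. This boundary is a nodal chain, with ends $\Gamma_{i-1}$
and $\Gamma_i$ and with projective lines in between. So the sheaf has no higher
cohomology. Its sections have the basis $1,t_{i-1}^k,t_i^k$ ($k\ge1$), where
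$t_i$ is the coordinate on $\Gamma_i$, extended by zero.

In every case, then, $\Hom^*(E_i,E_j)$ is the space of sections of the
cohomology sheaf, and compositions can be computed locally. In the chart
containing $\Gamma_i$, write $W=xyt$ with $H_i=\{x=0\}$ and $H_{i+1}=\{y=0\}$.
The differentials of $E_i$ and $E_{i+1}$ are the first two of the matrices
\[
\begin{pmatrix}0&x\\yt&0\end{pmatrix},\qquad
\begin{pmatrix}0&y\\xt&0\end{pmatrix},\qquad
\psi=\begin{pmatrix}0&1\\-t&0\end{pmatrix}.
\]
The matrix $\psi$ is a closed odd morphism in either direction. Because of its
entry $1$, it generates the cohomology sheaf. Let $u_i$ and $v_i$ be the two
resulting classes. Their composites are supported on $\Gamma_i$, and
$\psi^2=-t$, so both composites equal $-t_i$. The identities and the alternating
words therefore form a basis.
\end{proof}

\begin{lemma}\label{l:Bpoly}
The $E_i$ satisfy Definition~\ref{d:equator}(2).
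\end{lemma}

\begin{proof}
With $M$ as in Lemma~\ref{l:M}, consider the sheaves on $X_0$
\[
F_k=\cO(M-H_1-\dots-H_k)\big/\cO(M-X_0),\qquad
F_0\supset F_1\supset\dots\supset F_n=0.
\]
We have $F_{k-1}/F_k\cong\cO_{H_k}$. The sheaf $F_0$ is a line bundle on $X_0$,
so it is zero in $D_{sg}(X_0)$. This gives \eqref{eq:polygon}. The reverse order
is treated in the same way.
\end{proof}

\begin{lemma}\label{l:Bgen}
The sheaves $\cO_{H_i}$ generate $D^b(\coh X_0)$, and hence $D_{sg}(X_0)$.
\end{lemma}

\begin{proof}
Let $\cS$ be the subcategory which they generate. A coherent sheaf supported on
a union of components has a finite filtration whose quotients are pushed forward
from those components. So it suffices to show, by induction on $s$, that
pushforward takes $D^b(\coh G_s)$ into $\cS$.

Put $U=G_s\setminus(G_1\cup\dots\cup G_{s-1})$. The cones containing $w_s$ and no
earlier ray are faces of a single maximal cone. Hence $U$ is an open subset of a
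coordinate plane $\mathbb A^2$. A coherent sheaf on $U$ extends to $\mathbb A^2$,
where it has a finite free resolution by Hilbert's syzygy theorem. So $\cO_U$
generates $D^b(\coh U)$.

Now $D^b(\coh U)$ is the Verdier quotient of $D^b(\coh G_s)$ by the complexes
supported off $U$. The objects of $D^b(\coh G_s)$ which push forward into $\cS$
form a triangulated subcategory. By induction it contains the complexes
supported off $U$, so it is the preimage of a triangulated subcategory of
$D^b(\coh U)$. Since it also contains $\cO_{G_s}$, it is everything.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorems~\ref{th:A} and~\ref{th:B} and Proposition~\ref{p:unique}, there are
quasi-equivalences
\[
\Tw\W(C)\simeq\Tw(B*B')\simeq MF(X(n),W),
\]
under which $L_i$ corresponds to $E_i$. Passing to $H^0$ gives
$D\W(C)\simeq D_{sg}(W^{-1}(0))$.
\end{proof}

\end{document}
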